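\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\p{\partial}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\osc{\operatorname{osc}}

\begin{document}

\title{Breaking of all periodic solutions\\ of the dispersionless KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth solution of the dispersionless KP
(Khokhlov--Zabolotskaya) equation which is periodic in both space
variables, and not constant in space, breaks down in finite time, both
forward and backward. Nothing is assumed about the size or the shape of
the data. The lifespan is bounded explicitly in terms of the periods and
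of Mather's barrier for the Lax Hamiltonian. The proof rests on a monotone
functional of two complex solutions of the Lax equations. We also prove
breaking for the multi-variable reductions of the dispersionless DKP
hierarchy and for compactly supported data of the dispersionless KP equation.
\end{abstract}

\section{Introduction}

The dispersionless KP (dKP) hierarchy \cite{KG,TT} is the basic example of
an integrable hierarchy without dispersion. It consists of the equations
for a function $F(t_1,t_2,\ldots)$ encoded in the identity
$$
e^{D(z)D(\zeta)F}=1-\frac{\p_{t_1}D(z)F-\p_{t_1}D(\zeta)F}{z-\zeta},
\qquad D(z)=\sum_{k\ge1}\frac{z^{-k}}{k}\,\p_{t_k}.
$$
In the variables $x=t_1$, $y=t_2$, $t=-\frac34t_3$, $u=4\p_{t_1}^2F$ the
first of them becomes
\begin{equation}\label{dkp}
(u_t+uu_x)_x+u_{yy}=0 .
\end{equation}
This equation appeared earlier in transonic gas dynamics \cite{LRT} and in
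nonlinear acoustics \cite{ZK}. The dispersionless DKP (dDKP) hierarchy
\cite{Tak,AZ,SZ} is an elliptic extension of the dKP hierarchy, and it returns
to (\ref{dkp}) when its elliptic curve degenerates.

The main source of solutions of these hierarchies is the method of
reductions \cite{GT,FK}. A system of L\"owner equations reduces the
hierarchy to a diagonal system of hydrodynamic type, which is solved by
Tsarev's hodograph method \cite{Ts}. For the dDKP hierarchy this was carried
out by Akhmedova, Takebe and Zabrodin \cite{ATZ}. The solutions so obtained
are local. One would like to know whether a solution, reduced or not, can
stay smooth forever.

In one space dimension, Lax \cite{Lax} showed that small periodic solutions
of genuinely nonlinear systems of two equations break. For three equations
there are periodic solutions which never break \cite{TY}. In several space
dimensions shock formation has been proved for particular classes of data,
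such as small localized data \cite{Al,Ch} and data close to a plane wave
\cite{SHLW}; see also \cite{Jo,Si}. For equation (\ref{dkp}), Manakov and
Santini \cite{MS} derived the breaking of small localized waves from their
inverse spectral transform. Examples of blow-up are given in \cite{RP}, and
the singularity is studied asymptotically and numerically in \cite{GKE}. On a
torus, waves of all directions keep crossing each other and never disperse.
As far as we know, it was open whether all periodic solutions of
(\ref{dkp}) break, even among the small ones.

We prove that they do. Let $u$ be periodic in $x$, with period $L$, and
periodic in $y$. Let $(\rho Y,Y)$, $Y>0$, be any vector of the period
lattice. On curves $x=X(y)$ of class $H^1_{\rm loc}$ with
$X(y+Y)=X(y)+\rho Y$ consider the action
\begin{equation}\label{W}
W_t(X)=\int_0^Y\Bigl(\tfrac12X'(y)^2-u(X(y),y,t)\Bigr)dy .
\end{equation}
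The \emph{barrier} is the excess of action needed to move a curve by one
period:
\begin{equation}\label{Delta}
\Delta=\inf\ \max_{0\le\theta\le1}W_t(X_\theta)-\min W_t ,
\end{equation}
where the infimum is over continuous paths of curves with $X_1=X_0+L$. It
is a version of the quantity $\Delta W$ of Mather \cite{Ma}.

\begin{theorem}\label{main}
Let $u$ be a real $C^\infty$ solution of (\ref{dkp}) on $\RR^2\times I$,
periodic in $x$ and $y$, where $I$ is an interval.
\begin{itemize}
\item[(i)] If $\Delta>0$ for some period vector at some $t\in I$, then
\begin{equation}\label{bound}
|I|\le25\left(\frac{LY}{\Delta}+\frac{Y^{3/2}}{\Delta^{1/2}}\right).
\end{equation}
\item[(ii)] If $u_x\not\equiv0$ at time $t$, then $\Delta>0$ at time $t$ for
some period vector.
\end{itemize}
In particular, $I$ is bounded unless $u$ is a function of $t$ alone.
\end{theorem}

\begin{corollary}\label{cor}
Let $g\not\equiv0$ be smooth, periodic in $x$ and $y$, and of zero mean in
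$x$. The maximal smooth solution of $u_t+uu_x+\p_x^{-1}u_{yy}=0$ with
$u|_{t=0}=g$ lives on a bounded interval, and $\nabla u$ is unbounded at
both ends of it. For the data $\kappa g$ with small $\kappa>0$, the length
of this interval lies between $c/\kappa$ and $C/\kappa$, where $c,C>0$
depend only on $g$.
\end{corollary}

No norm of $u$ enters (\ref{bound}), and plane waves show that the number
$25$ cannot be replaced by a number less than $1$.

For reductions, breaking follows from a Riccati equation for the gradients of
the Riemann invariants. A general solution has no Riemann invariants. In
their place we use two complex solutions of the Lax equations. The imaginary
part of each is a density carried by curves of small action, so neither can
cross the barrier. On the other hand, a determinant built from the two
solutions has a fixed sign, and this forces one density to drift past the
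other. The two facts are compatible only for a finite time.

Section 2 treats the reductions of the dDKP hierarchy and is independent of
the rest. Section 3 deals with the real Lax flow and proves part (ii) of
Theorem \ref{main}. The complex solutions are introduced in section 4 and the
monotone functional in section 5. Part (i) and the corollary are proved in
section 6. In section 7 we settle the much easier case of compactly supported
data. Elliptic identities, a priori estimates and the computation of the
determinant are placed in the appendices.

\section{From the elliptic L\"owner equation to a Riccati equation}

We recall the reductions of \cite{ATZ}. Let $\tau$ be purely imaginary and put
$$
f(x)=\p_x\log\frac{\theta_1(x,\tau)}{\theta_4(x,\tau)},\qquad
\zeta_a(x)=\p_x\log\theta_a(x,\tau/2).
$$
A reduction is given by functions $\tau$, $\xi_j$ of real variables
$\lambda_1,\ldots,\lambda_N$ and by a series $U(z)=c_1/z+\ldots$ with real
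coefficients depending on them, such that
\begin{equation}\label{Low}
4\pi{\rm i}\,\p_jU=\bigl(\zeta_1(\xi_j)-\zeta_1(U+\xi_j)\bigr)\p_j\tau,
\qquad \p_j=\p/\p\lambda_j .
\end{equation}
Define $f_k$ by $f(U(z)+\xi)=f(\xi)+\sum_{k\ge1}f_k(\xi)z^{-k}/k$. The
dependence on the times is fixed by
\begin{equation}\label{hyd}
\p_{t_k}\lambda_j=\phi_{j,k}\,\p_{t_0}\lambda_j,\qquad
\phi_{j,k}=f_k(\xi_j)/f(\xi_j).
\end{equation}
It is shown in \cite[section 5]{ATZ} that for $i\ne j$
\begin{equation}\label{metric}
\p_i\phi_{j,k}=(\phi_{i,k}-\phi_{j,k})\,\p_i\log|g_j|^{1/2},\qquad
g_j=\frac{f(\xi_j)^2}{4\pi{\rm i}}\,\p_j\tau .
\end{equation}
We call a point $\lambda$ regular if $c_1\ne0$, all $\p_j\tau\ne0$, and the
$\xi_j$ are real, distinct modulo $1$ and not in $\frac12\ZZ$.

\begin{proposition}\label{red}
Let $\lambda$ be a smooth solution of (\ref{hyd}), restricted to fixed values
of all times but $t_1,t_2,t_3$. Assume that it is defined for
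$(t_1,t_2,t_3)\in\RR^2\times I$, is not constant, and takes values in a compact
set of regular points. Then $I\ne\RR$. If $\lambda$ is periodic in $t_1$, then
$I$ is bounded.
\end{proposition}

For the proof put $\chi(\xi)=\sum_{k=1}^3f_k(\xi)\,dt_k$ and
$\psi_j=|\p_j\tau|^{1/2}\chi(\xi_j)$. Appendix A gives two facts at regular
points. First, the Wronskians of $(f_1)$, $(f_1,f_2)$ and $(f_1,f_2,f_3)$ do
not vanish at $\xi_j$. Second,
\begin{equation}\label{diag}
\p_j\bigl(\chi(\xi_j)\bigr)\equiv\frac{\p_j\tau}{8\pi{\rm i}}\,\chi''(\xi_j)
\quad\mbox{modulo }\chi(\xi_j),\ \chi'(\xi_j).
\end{equation}
By (\ref{hyd}), $d\lambda_j=m_j\psi_j$ with a smooth function $m_j$. By
(\ref{metric}), $\p_i\psi_j$ is proportional to $\psi_i$ for $i\ne j$. Hence
$d\psi_j=m_j\psi_j\wedge\p_j\psi_j$, and $d(d\lambda_j)=0$ reads
$(dm_j-m_j^2\p_j\psi_j)\wedge\psi_j=0$. Let $R_j$ be the vector field with
$t_3$-component $1$ which is annihilated by $\chi(\xi_j)$ and $\chi'(\xi_j)$.
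Then
$$
R_jm_j=k_jm_j^2,\qquad
k_j=\frac{|\p_j\tau|^{1/2}\,\p_j\tau}{8\pi{\rm i}}\,\chi''(\xi_j)(R_j)\ne0 .
$$
By compactness, $R_j$ is bounded, and $k_j$ is of one sign and bounded away
from zero. So a non-zero value of $m_j$ blows up along the trajectory of
$R_j$, forward or backward according to its sign. In the periodic case a
non-zero function $\p_{t_1}\lambda_j$ takes both signs, and so does $m_j$.
This proves the proposition.

\section{The Lax pair and the action spectrum}

We return to (\ref{dkp}). Let $c(t)$ be the mean of $u$ over the torus.
Replacing $u$ by $u(x+\int c\,dt,y,t)-c(t)$, we make this mean zero. The closed
form $-u_y\,dx+(u_t+uu_x)\,dy$ then has a periodic primitive $v$, so that
\begin{equation}\label{sys}
u_t+uu_x=v_y,\qquad u_y+v_x=0 .
\end{equation}
This system is invariant under the substitution
\begin{equation}\label{shear}
(u,v)\mapsto(u,v-qu)(x+qy-q^2t,\ y-2qt,\ t),\qquad q\in\RR .
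\end{equation}
With $q=\rho$ it turns the period vector $(\rho Y,Y)$ into $(0,Y)$. Both
operations change the action only by a constant and preserve $\Delta$. So in
the proof of (\ref{bound}) we assume that $u$ and $v$ live on
$T^2=\RR^2/(L\ZZ\times Y\ZZ)$ and that $\rho=0$. The curves $X$ are then
$Y$-periodic, and we call them loops. We may also assume that $I$ is compact,
that $0\in I$, and that $\Delta$ is taken at $t=0$.

System (\ref{sys}) is the compatibility condition of the Lax equations
\begin{equation}\label{lax}
S_y+H=0,\quad S_t+K=0,\qquad H=\frac{p^2}2+u,\quad K=\frac{p^3}3+up+v,
\quad p=S_x .
\end{equation}
Let $\Sigma_t$ be the set of critical values of $W_t$.

\begin{lemma}\label{spec}
The set $\Sigma_t$ has measure zero and does not depend on $t$. In
particular, $W_*=\min W_t$ does not depend on $t$.
\end{lemma}

Indeed, by (\ref{sys}) the vector fields
$V_y=\p_y+H_p\p_x-H_x\p_p$ and $V_t=\p_t+K_p\p_x-K_x\p_p$ commute, and they
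lie in the kernel of $d\alpha$, where $\alpha=p\,dx-H\,dy-K\,dt$. Critical
points of $W_t$ are $Y$-periodic orbits of $V_y$, and on them
$W_t=\oint\alpha$. The flow of $V_t$ exists on all of $I$, since $K_x$ is
linear in $p$. It maps such orbits to such orbits and preserves $\oint\alpha$.
Finally, the restriction of $W_t$ to broken extremals with short steps is a
smooth function of finitely many variables with the same critical values, and
Sard's theorem applies to it.

\begin{lemma}\label{pass}
Let $Z_1(t)$, $Z_2(t)$, $t\in I$, be loops which depend continuously on $t$
in the uniform norm and satisfy $W_t(Z_j(t))\le\Lambda$. Let $m(t)$ be the
infimum of $\max W_t$ over paths from $Z_1(t)$ to $Z_2(t)$. If
$m(t)\le\Lambda$ for one $t$, then this holds for all $t\in I$.
\end{lemma}

To see this, note that $W_{t'}\to W_t$ uniformly as $t'\to t$. The kinetic
term is convex, so on the segment from $Z_j(t)$ to $Z_j(t')$ the action is at
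most $\Lambda+o(1)$. Hence $\max(m(t),\Lambda)$ is continuous. The functional
$W_t$ satisfies the Palais--Smale condition modulo translations by $L$.
So $m(t)\in\Sigma_t$ whenever $m(t)>\Lambda$, by the mountain pass theorem.
If the lemma were false, the set $\Sigma_0$ would contain an interval,
contrary to Lemma \ref{spec}.

\paragraph{Proof of Theorem \ref{main}(ii).}
Fix $t$ and suppose that $\Delta=0$ for all period vectors. Up to
translation by multiples of $L$, a path in (\ref{Delta}) sweeps the whole
plane. By compactness, for each lattice slope $\rho$ a minimizer of (\ref{W})
passes through every point.

We use the following facts of Aubry--Mather theory \cite{Ba,Mo}. A solution
of $X''=-u_x(X,y)$ is called minimal if it minimizes the action with fixed
ends on every interval. Minimizers of (\ref{W}) are minimal, and so are limits
of minimal solutions. Each minimal solution has a slope $\lim X(y)/y$, and
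two different ones meet at most once. Two different minimal solutions of the
same slope do not meet if this slope is not a lattice slope, or if the
periodic minimizers of this slope fill the plane.

Consider the closed set $P$ of initial velocities of minimal solutions
through a given point. By these facts the slope is a strictly increasing
function on $P$, and its values are dense in $\RR$. Hence $P=\RR$. So all
solutions are minimal, and there are no conjugate points.

The rest is the argument of Hopf in the form given by Bialy and Polterovich
\cite{BP}. Let $\omega(x,y,p)$ be the limit of $J'/J$ for Jacobi fields $J$
whose zero tends to $-\infty$. It is a bounded measurable function, periodic
in $x$ and $y$, and $V_y\omega+\omega^2+u_{xx}=0$. Integrate this against
$e^{-\gamma H}dx\,dy\,dp$, $\gamma>0$. Since $V_y$ preserves volume and
$V_yH=u_y$, we get
$\int(\omega^2+\gamma\omega u_y+\gamma u_x^2)e^{-\gamma H}=0$. Therefore
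$$
\int u_x^2\,e^{-\gamma u}dx\,dy\le\frac\gamma4\int u_y^2\,e^{-\gamma u}dx\,dy ,
$$
and the limit $\gamma\to0$ gives $u_x\equiv0$.

\section{Complex solutions of the Lax equations}

In sections 4--6 an integral without limits is taken over $T^2$ with respect
to $dx\,dy$. We put $\{f,g\}=f_xg_y-f_yg_x$ and $f_\pm=\max(\pm f,0)$.
Constants $C$ and terms $o(1)$ may depend on the solution $u$, but they are
uniform in $t\in I$. The symbol $o(1)$ refers to the limit $\eps\to0$, and $C$
does not depend on $\eps$.

At each time we look for a function $S=A+{\rm i}B$, with
$p=S_x=\xi+{\rm i}\eta$ and $\eta>0$, which solves the regularized equation
\begin{equation}\label{reg}
S_y+\frac{p^2}2+u=\mu,\qquad \mu=\eps\log\eta,\qquad 0<\eps\le1 .
\end{equation}
In real terms,
\begin{equation}\label{real}
B_y+\xi\eta=0,\qquad A_y+\frac{\xi^2-\eta^2}2+u=\mu .
\end{equation}
We require that $\nabla A$ and $B-sx/L$ be periodic, where $s>0$ is given.
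For $\eps=0$ this is the complex Burgers equation, whose variational
structure is known from matrix models \cite{Mat,Gu}. A logarithmic term of
this kind is used in weak KAM theory \cite{Ev}.

\begin{proposition}\label{exist}
The problem has a smooth solution, unique up to an additive constant and
smooth in $(s,t)$. It satisfies
\begin{equation}\label{apriori}
|\xi|+\eta\le C,\qquad |\mu|\le C,\qquad
\int\Bigl(\eta|p_x|^2+\eps\frac{\eta_x^2}{\eta}\Bigr)\le C .
\end{equation}
The first bound is uniform for bounded $s$, and the others are uniform for
$s$ in compact subsets of $(0,\infty)$.
\end{proposition}

The proof is given in Appendix B. It follows that $\nabla S$ is bounded, and
that $\eta\mu$ and $\mu_+$ tend to zero uniformly.

Let $a=A(x,y+Y)-A(x,y)$. Integrating $dA$ along any loop $Z$, we find from
(\ref{real}) that
\begin{equation}\label{weier}
a=W_t(Z)+\int_0^Y\Bigl(\frac{\eta^2}2+\mu-\frac{(Z'-\xi)^2}2\Bigr)
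\Big|_{x=Z(y)}dy .
\end{equation}
The level set $B=\beta$ is a loop $X_\beta$ with $X_\beta'=\xi$, and
$d\beta\,dy=\eta\,dx\,dy$.

\begin{lemma}\label{choice}
Let $\delta>0$. For small $\eps$ there is $s=s(\eps)$ such that
$a=W_*+\delta$ at $t=0$. It is bounded away from zero, and
$s^2\le2L^2\delta/Y+o(1)$.
\end{lemma}

Indeed, put $Z=X_\beta$ in (\ref{weier}) and integrate over
$0\le\beta\le s$. Since $\int\eta=sY$, H\"older's inequality gives
$$
s(a-W_*)\ge\int\Bigl(\frac{\eta^3}2+\eta\mu\Bigr)\ge\frac{Ys^3}{2L^2}-\eps LY .
$$
Next, for small $s$ put $Z=Z_*+h$, where $Z_*$ is a minimizer, and average
over $0\le h\le\sqrt s$. Since $\eta^2/2+\mu\le C\eta$, we get
$a\le W_*+C\sqrt s$. The lemma follows from these two inequalities and the
continuity of $a$ in $s$.

From now on $s$ is chosen in this way and is kept constant in time. We show
that $S$ then almost satisfies the second Lax equation. Put
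$$
E=S_t+K(p).
$$
The functions $\nabla E$ and $\Im E$ are periodic. We fix the additive
function of $t$ in $B$ by $\int\Im E=0$ and $B(0,0,0)=0$.

\begin{proposition}\label{defect}
The functions $\Im E$ and $\{B,\Re E\}$ tend to zero in $L^2(T^2)$, uniformly
in $t$. Moreover, $a=W_*+\delta+o(1)$ on $I$.
\end{proposition}

For the proof compute $E_y$ from (\ref{reg}), and substitute
$$
p_t=E_x-(p^2+u)p_x-pu_x-v_x,\qquad p_y=\mu_x-pp_x-u_x .
$$
The terms without $E$ and $\mu$ add up to $p(u_y+v_x)-(u_t+uu_x-v_y)=0$.
Write $E_x=e_1+{\rm i}e_2$. The imaginary part of the formula for $p_t$ is
$\eta_t=e_2-(\xi^2-\eta^2+u)\eta_x-\eta(2\xi\xi_x+u_x)$. We obtain
\begin{equation}\label{E}
E_y+pE_x=\mu_t+(p^2+u)\mu_x=\frac{\eps e_2}{\eta}-\eps(u_x+2\xi\bar p_x).
\end{equation}
The integral of $\Im(\bar E_xE_y)=\{\Re E,\Im E\}$ vanishes, because $\Im E$
is periodic. Hence
$$
\int\Bigl(\eta|E_x|^2+\frac{\eps e_2^2}{\eta}\Bigr)
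=\eps\int\bigl(e_2(u_x+2\xi\xi_x)+2e_1\xi\eta_x\bigr).
$$
The Cauchy--Schwarz inequality and (\ref{apriori}) now give
$$
\int\Bigl(\eta|E_x|^2+\frac{\eps e_2^2}{\eta}\Bigr)\le
\eps\int\eta(u_x+2\xi\xi_x)^2+4\eps^2\int\frac{\xi^2\eta_x^2}{\eta}\le C\eps .
$$
In particular,
$\int e_2^2\le(\int\eta e_2^2)^{1/2}(\int e_2^2/\eta)^{1/2}\le C\sqrt\eps$.
By (\ref{E}),
$$
\Im E_y=-\xi e_2-\eta e_1+2\eps\xi\eta_x,\qquad
\{B,\Re E\}=(\eta^2+\eps)e_2-\eps\eta(u_x+2\xi\xi_x),
$$
and both expressions tend to zero in $L^2$. So does $\Im E$, by the Poincar\'e
inequality. Finally, the $y$-period of $\Re E$ is $da/dt$, so that
$s\,da/dt=\int\{B,\Re E\}=o(1)$. The proposition is proved.

\section{The monotone functional}

Fix $0<\delta_1<\delta_2$ with $\delta_1+\delta_2<\Delta$. Let $S_1$, $S_2$ be
the solutions of section 4 for these values of $\delta$, and label all their
attributes by the same indices. Put
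$$
\Phi=\frac{s_2}{s_1}B_1-B_2,\qquad \Psi=A_1-A_2,\qquad
\langle f\rangle=\frac1{s_1Y}\int f\eta_1 .
$$
The brackets $\langle\cdot\rangle$ denote the mean with respect to a
probability measure. The function $\Phi$ is periodic, and it measures the
position of one density relative to the other. It is bounded uniformly in
$\eps$, since $\nabla B_j$ is bounded and $\p_tB_j=\Im(E_j-K_j)$ is bounded in
$L^2$. By (\ref{real}),
\begin{equation}\label{w}
\{B_1,\Psi\}=\eta_1w,\qquad
w=\frac{(\xi_1-\xi_2)^2+\eta_1^2-\eta_2^2}2+\mu_1-\mu_2 .
\end{equation}
We consider the functional
$$
Q=\langle\Phi w\rangle=\frac1{s_1Y}\int\Phi\{B_1,\Psi\}.
$$
Its role is like that of the interaction functionals and div--curl
identities for conservation laws in one space dimension \cite{Gl,Tar}.

\begin{proposition}\label{mono}
One has
$$
\frac{dQ}{dt}=\frac16\,
\bigl\langle\eta_2\,|p_1-p_2|^2\,|p_1-\bar p_2|^2\bigr\rangle+o(1).
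$$
This remains true if a constant independent of $\eps$ is added to $\Phi$.
\end{proposition}

For the proof write $\Psi_t=k+\Re(E_1-E_2)$, where $k=-\Re(K_1-K_2)$ is
periodic. We have $\int f\{g,h\}=-\int g\{f,h\}$ whenever $f$, $g$ and
$\nabla h$ are periodic. This gives
\begin{align*}
s_1Y\frac{dQ}{dt}={}&\int\bigl(\p_tB_1\{B_2,\Psi\}-\p_tB_2\{B_1,\Psi\}
+k\{B_1,B_2\}\bigr)\\
&+\int\Phi\{B_1,\Re E_1\}-\int\Phi\{B_1,\Re E_2\}.
\end{align*}
Since $\int\Phi\{\Phi,\Re E_2\}=0$, the last integral equals
$(s_1/s_2)\int\Phi\{B_2,\Re E_2\}$. So the second line is $o(1)$ by
Proposition \ref{defect}. By the same proposition we may replace $\p_tB_j$
by $-\Im K_j$ in the first line. We may then drop the term $\mu_1-\mu_2$ from
$\Psi_y$, since $\Im K_j=O(\eta_j)$ and so its coefficient is
$O(\eta_1\eta_2)$. What remains of the integrand is
\begin{equation}\label{det}
\det\bigl(\Im\Omega_1,\ \Im\Omega_2,\ \Re(\Omega_1-\Omega_2)\bigr)
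=\tfrac16\,\eta_1\eta_2\,|p_1-p_2|^2\,|p_1-\bar p_2|^2 ,
\end{equation}
where $\Omega_j=(p_j,H(p_j),K(p_j))$. The equality (\ref{det}) is checked in
Appendix C. This proves the proposition.

Define $n(t)\ge0$ and $n_0>0$ by
$$
n^{5/2}=\bigl\langle\eta_2\,|p_1-p_2|^2\,|p_1-\bar p_2|^2\bigr\rangle,\qquad
n_0=2(\delta_2-\delta_1)/Y .
$$
By (\ref{apriori}), $n\le C$. With $r=\xi_1-\xi_2$, the expression in the
brackets is
$$
\eta_2\bigl(r^4+2r^2(\eta_1^2+\eta_2^2)+(\eta_1^2-\eta_2^2)^2\bigr).
$$
It is at least $(\eta_2^2-\eta_1^2)_+^{5/2}$ and at least $(\eta_2|r|)^{5/2}$.
By Jensen's inequality,
\begin{equation}\label{jensen}
\langle(\eta_2^2-\eta_1^2)_+\rangle\le n,\qquad
\langle\eta_2|\xi_1-\xi_2|\rangle\le n .
\end{equation}
Thus $\langle w_-\rangle\le n/2+o(1)$ by (\ref{w}). The periods of $B_1$ and
$\Psi$ give $\langle w\rangle=(a_1-a_2)/Y=-n_0/2+o(1)$. It follows that
\begin{equation}\label{n}
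n\ge n_0-o(1),\qquad \langle|w|\rangle\le2\langle w_-\rangle\le n+o(1).
\end{equation}

We also need the oscillation of $\Phi$ at a fixed time. On a line
$y={\rm const}$, the function $\Phi$ is a difference of two increasing
functions, each of which gains $s_2$ over a period. So it differs by at most
$s_2$ from $\bar\Phi(y)=s_1^{-1}\int_0^L\Phi\eta_1\,dx$. By (\ref{real}),
$$
\bar\Phi'(y)=-\frac1{s_1}\int_0^L\eta_1\eta_2(\xi_1-\xi_2)\,dx .
$$
The total variation of the periodic function $\bar\Phi$ over a period is at
most $Yn$ by (\ref{jensen}). Hence
\begin{equation}\label{osc}
\osc_{T^2}\Phi\le2s_2+\tfrac12Yn .
\end{equation}

\section{The lifespan estimate}

It remains to show that $\Phi$ cannot drift in time. This is where the barrier
is used. The bounds on $\nabla B_j$ and $\p_tB_j$ make the functions $B_j$
equicontinuous. We pass to a sequence $\eps\to0$ along which
$s_j\to\hat s_j>0$ and $B_j\to\hat B_j$ locally uniformly on $\RR^2\times I$.
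Then $\Phi$ converges uniformly to
$\hat\Phi=(\hat s_2/\hat s_1)\hat B_1-\hat B_2$. Put
$$
\hat X_{j,\beta}(y,t)=\min\{x:\ \hat B_j(x,y,t)\ge\beta\}.
$$

\begin{lemma}\label{loops}
The function $\hat X_{j,\beta}$ is Lipschitz, and
$W_t(\hat X_{j,\beta}(\cdot,t))\le W_*+\delta_j$ for all $\beta$ and $t$.
\end{lemma}

We omit the index $j$ in the proof. We have $|B_y|\le CB_x$ and
$|B_t-\Im E|\le CB_x$. By Proposition \ref{defect}, $\hat B$ is non-decreasing
in the four directions $C\p_x\pm\p_y$ and $C\p_x\pm\p_t$. This gives the
Lipschitz property.

Now fix $t$. By (\ref{weier}),
$$
\int_{\beta_0}^{\beta_0+s}\bigl(W_t(X_\beta)-a\bigr)_+d\beta\le
\int\eta\mu_-=o(1)
$$
for every $\beta_0$. By Fatou's lemma,
$\liminf W_t(X_\beta)\le W_*+\delta$ for almost all $\beta$. For a given $y$ we
have $X_\beta(y)\to\hat X_\beta(y)$, unless $\hat B(\cdot,y,t)=\beta$ on an
interval. Apply this to rational $y$ and use $|X_\beta'|\le C$. We see that
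$X_\beta\to\hat X_\beta$ uniformly for all but countably many $\beta$. The
action is lower semicontinuous under uniform convergence, so the required
bound holds for almost all $\beta$. It extends to all $\beta$, since
$\hat X_{\beta'}\to\hat X_\beta$ uniformly as $\beta'\uparrow\beta$.

\begin{proposition}\label{conf}
For all $t',t''\in I$,
$$
\min_{T^2}\hat\Phi(\cdot,t')\le\max_{T^2}\hat\Phi(\cdot,t'')+\hat s_2 .
$$
\end{proposition}

Suppose that this fails. On the loop $X=\hat X_{1,0}$ we have
$\hat B_2=-\hat\Phi$. So there is a number $\beta$ such that
$\hat B_2<\beta$ on $X$ at time $t'$, and $\hat B_2>\beta+\hat s_2$ on $X$ at
time $t''$. With $Z=\hat X_{2,\beta}$, this means that $X<Z$ at time $t'$ and
$X\ge Z+L$ at time $t''$. Consider the loops
$$
Z_1=\min(X,Z),\qquad Z_2=\min(X,Z+L).
$$
The minimum and the maximum of two loops have the same total action as the
loops themselves, and the action of the maximum is at least $W_*$. By Lemma
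\ref{loops}, the actions of $Z_1$ and $Z_2$ never exceed
$\Lambda=W_*+\delta_1+\delta_2$.

At time $t'$ the loops $Z_1$ and $Z_2$ coincide, and at time $t''$ they are $Z$
and $Z+L$. By Lemma \ref{pass}, the minimax level between $Z$ and $Z+L$ is at
most $\Lambda$ at time $t''$. The same lemma, applied to the pair $Z$, $Z+L$,
shows that it is at most $\Lambda$ at time $0$. Hence
$\Delta\le\delta_1+\delta_2$, contrary to the choice of $\delta_1,\delta_2$.
The proposition is proved.

\paragraph{Proof of Theorem \ref{main}(i).}
By Proposition \ref{conf}, there is a constant which lies within
$\hat s_2/2$ of the range of $\hat\Phi(\cdot,t)$ for every $t$. Subtract it
from $\Phi$. Then $|\Phi|\le\frac52\hat s_2+\frac12Yn+o(1)$ by (\ref{osc}), and
(\ref{n}) gives
$$
|Q|\le G(n)+o(1),\qquad G(n)=\tfrac52\hat s_2n+\tfrac12Yn^2 .
$$
Put $\nu(Q)=\max(n_0,G^{-1}(|Q|))$. Then $n\ge\nu(Q)-o(1)$, and Proposition
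\ref{mono} becomes
$$
\frac{dQ}{dt}\ge\Bigl(\frac16-o(1)\Bigr)\nu(Q)^{5/2}.
$$
Separating the variables and letting $\eps\to0$, we obtain
$$
|I|\le6\int_{-\infty}^{\infty}\frac{dQ}{\nu(Q)^{5/2}}
=12\left(\frac{G(n_0)}{n_0^{5/2}}+\int_{n_0}^\infty\frac{G'(n)}{n^{5/2}}\,dn\right)
=\frac{50\,\hat s_2}{n_0^{3/2}}+\frac{30\,Y}{n_0^{1/2}} .
$$
By Lemma \ref{choice}, $\hat s_2\le L(2\delta_2/Y)^{1/2}$. Let
$\delta_1\to0$ and $\delta_2\to\Delta$. Then $n_0\to2\Delta/Y$, and we arrive
at (\ref{bound}).

\paragraph{Proof of Corollary \ref{cor}.}
On periodic functions of zero mean in $x$, the operator $\p_x^{-1}\p_y^2$ is
skew-adjoint and commutes with derivatives. The standard energy method
therefore gives a unique local smooth solution, with
$\frac{d}{dt}\|u\|_{H^k}\le C_k\|\nabla u\|_\infty\|u\|_{H^k}$ for $k\ge3$. The
solution continues as long as $\nabla u$ is bounded, and for the data
$\kappa g$ it exists for a time at least $c/\kappa$. Theorem \ref{main} gives
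the first statement.

For the upper bound, a non-zero Fourier coefficient of $g$ provides a period
vector for which $r(x)=\int_0^Yg(x+\rho y,y)\,dy$ is not constant. After
(\ref{shear}) we have $\rho=0$. A loop with mean value $x$ has action at least
$$
\tfrac12\|X'\|_{L^2}^2-\kappa r(x)-C\kappa\|X'\|_{L^2}\ge-\kappa r(x)-C'\kappa^2 .
$$
Along a path in (\ref{Delta}) the mean takes all values modulo $L$. Also
$W_*\le-\kappa\max r$. So $\Delta\ge\kappa\osc r-C'\kappa^2$, and
(\ref{bound}) gives $|I|\le C/\kappa$. The corollary is proved.

If $g=g(x)$, the right hand side of (\ref{bound}) is asymptotic to
$25L/(\kappa\osc g)$ as $\kappa\to0$. The true length of the interval is
$\kappa^{-1}(1/\max g'+1/\max(-g'))$, which is close to $L/(\kappa\osc g)$ when
the graph of $g$ is nearly triangular. This justifies the remark made after
Corollary \ref{cor}.

\section{Compactly supported data}

A compactly supported wave has a front, and this permits a direct argument of
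the type introduced by John \cite{Jo} and Sideris \cite{Si}.

\begin{proposition}
Let $u,v$ be a smooth solution of (\ref{sys}) on $\RR^2\times I$, $0\in I$,
continuous in $t$ with values in every $H^k(\RR^2)$. If $u,v$ have compact
support at $t=0$ and $u(\cdot,0)\not\equiv0$, then $I$ is bounded.
\end{proposition}

By the symmetry $(x,t,v)\mapsto(-x,-t,-v)$ it is enough to exclude
$I\supset[0,\infty)$. Let the initial support lie in the square
$|x|,|y|\le r$. From (\ref{sys}),
$$
(u^2/2)_t+(u^3/3-v^2/2)_x-(uv)_y=0 .
$$
Let $\dot b=\sup_y|u(b(t),y,t)|$, $b(0)=r$. Then $\int_{x>b(t)}u^2$ does not
increase, and so it is zero. Hence $\dot b=0$, and $u=0$ for $x\ge r$,
$t\ge0$. Applying this after (\ref{shear}), we see that $u=0$ wherever
$x-qy-q^2t\ge r(1+|q|)$ for some $q$. In particular, for any $x_1<r$ the part
of the support in $x\ge x_1$ lies in a strip $|y|\le\ell(t)=C(1+\sqrt t)$.

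Take a point with $t_1>0$ where $u\ne0$. After (\ref{shear}) with large $q$,
and a change of $r$, its coordinate $x_1$ lies to the left of the initial
support. Let $M(x,t)$ be the integral of $u$ over the half-plane to the right
of $x$. Then
$$
M_t=\frac12\int_\RR u^2\,dy\ge\frac{M_x^2}{4\ell(t)},\qquad x\ge x_1 .
$$
At $t=0$ the integral $\int_\RR u\,dx$ is independent of $y$ by (\ref{sys}),
and so it vanishes. Thus $M(x_1,0)=0$ and $m=M(x_1,t_1)>0$. For $t\ge t_1$ we
have $M(x_1,t)\ge m$ and $M(r,t)=0$. By the Cauchy--Schwarz inequality,
$$
\frac d{dt}\int_{x_1}^r\min(M_+,m)\,dx\ge
\frac1{4\ell}\int_{0<M<m}M_x^2\,dx\ge\frac{m^2}{4\ell(t)(r-x_1)} .
$$
The integral on the left is bounded, while $\int^\infty dt/\ell=\infty$. This
is the desired contradiction.

\section{Conclusion}

The dKP equation has no global smooth periodic solutions other than the
spatially constant ones. The obstruction is the barrier of the Lax
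Hamiltonian, which is positive for some slope as soon as the solution depends
on $x$, and which bounds the lifespan by (\ref{bound}). Compactly supported
data break as well. For the dDKP hierarchy we have proved breaking only for
the multi-variable reductions. Its general solution would require a version
of section 4 with the spectral parameter on an elliptic curve. Our method also
says nothing about the local form of the singularity.

\section*{Appendices}

\subsection*{Appendix A: identities for the elliptic reductions}

We use the following properties of $f$, taken from Appendices A and E of
\cite{ATZ}. The function $f$ is odd, periodic with period $1$ and antiperiodic
with respect to $\tau/2$. Its only pole modulo these shifts is
$f=1/x+O(x)$. Further, $f(\frac12)=0$ and
$$
f^2=\wp(x)-\wp(\tfrac12),\qquad 4\pi{\rm i}\,\p_\tau f=(f\zeta_2)',
$$
where $\wp$ is the Weierstrass function with periods $1$ and $\tau/2$.

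By (\ref{Low}), the derivative $4\pi{\rm i}\,\p_j\bigl(f(U+\xi_j)\bigr)$ is the
value at $x=U+\xi_j$ of
$$
\bigl((f\zeta_2)'-\zeta_1f'\bigr)\p_j\tau+{\rm const}\cdot f',
$$
with a constant independent of $z$. The function $(f\zeta_2)'-\zeta_1f'$ has
the same parity and periodicity as $f$. Its only pole is at $0$, with leading
term $x^{-3}$. So it equals $\frac12f''+{\rm const}\cdot f$. Expanding in
$z^{-1}$, we get (\ref{diag}).

Since $c_1\ne0$, the functions $f_1,f_2,f_3$ are obtained from $f',f'',f'''$
by an invertible triangular transformation. The lattice is rectangular, so
the differential equation for $\wp$ gives
$$
f'^2=(f^2+b_1)(f^2+b_2),\qquad f''=2f^3+(b_1+b_2)f,\qquad b_1,b_2>0 .
$$
Thus $f'\ne0$ on the real line, and $p=f$ is a local parameter there. Put
$X=p^2$, $h=((X+b_1)(X+b_2))^{1/2}$, $\sigma=b_1+b_2$ and
$d=(b_1-b_2)^2<\sigma^2$. Up to non-zero factors, the two remaining Wronskians
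are those of $(1,h_p)$ and $(1,h_p,p^2)$, that is, $h_{pp}$ and
$h_{pp}-ph_{ppp}$. Using $h^2>X(X+\sigma)$, we find
\begin{align*}
h^3h_{pp}&=(2X+\sigma)h^2-dX>0,\\
h^5(h_{pp}-ph_{ppp})&=(2X+\sigma)h^4+2dXh^2-3dX^2(2X+\sigma)\\
&>X^2\bigl((2X+\sigma)(X+\sigma)^2-d(4X+\sigma)\bigr)\ge X^2(2X^3+5\sigma X^2)\ge0 .
\end{align*}

\subsection*{Appendix B: proof of Proposition \ref{exist}}

On the half-plane $b_1>0$ put
$$
\mathcal F(b_1,b_2)=\frac{b_2^2}{2b_1}+\frac{b_1^3}6+\eps b_1(\log b_1-1).
$$
The Hessian of $\mathcal F$ is positive definite. Equations (\ref{real}) say that
$A_y=\mathcal F_{b_1}(\nabla B)-u$ and $A_x=-\mathcal F_{b_2}(\nabla B)$. So they
are equivalent to
$$
\p_x\mathcal F_{b_1}(\nabla B)+\p_y\mathcal F_{b_2}(\nabla B)=u_x .
$$
By strict convexity the solution is unique up to a constant. The linearized
operator is elliptic and invertible on functions of zero mean. This gives
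smooth dependence on parameters. It also gives openness in the continuity
method along the family $\theta u$, $0\le\theta\le1$, which starts from
$B=sx/L$. The estimates below apply to the whole family. For fixed $\eps$ they
keep $\nabla B$ in a compact part of the half-plane, and closedness then follows
from the De Giorgi and Schauder estimates \cite{GiT}. Thus it remains to prove
(\ref{apriori}) for smooth solutions.

Differentiating (\ref{real}) in $x$, we get
\begin{equation}\label{euler}
\eta_y+\xi\eta_x=-\eta\xi_x,\qquad
\xi_y+\xi\xi_x=(\eta+\eps/\eta)\eta_x-u_x .
\end{equation}

\paragraph{The bound for $\xi$.}
Define $X(\beta,y)$ by $B(X,y)=\beta$. Then $\p_\beta X=1/\eta$,
$\p_yX=\xi$, and (\ref{euler}) becomes
$$
\p_y^2X+(\eta^4+\eps\eta^2)\,\p_\beta^2X=-u_x(X,y).
$$
We double the variables. Let $M>\|u_x\|_\infty$ and consider the function
$$
X(\beta,y_1)-X(\beta,y_2)-\tfrac12Mh(Y-h),\qquad h=y_1-y_2\in[0,Y].
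$$
It is periodic in $\beta$ and under simultaneous shifts of $y_1,y_2$, and it
vanishes for $h=0$ and $h=Y$. Suppose that it has a positive maximum. There
the values of $\eta$ at the two points agree, and
$$
\p_\beta^2X(\beta,y_1)\le\p_\beta^2X(\beta,y_2),\qquad
\p_y^2X(\beta,y_1)\le-M,\qquad \p_y^2X(\beta,y_2)\ge M .
$$
Subtracting the equations at the two points gives $2M\le2\|u_x\|_\infty$, which
is false. So the function is non-positive. The limits $h\to0$ and $h\to Y$
yield $|\xi|\le MY/2$.

\paragraph{The integral identity.}
By (\ref{euler}), $\{\xi,\eta\}=u_x\eta_x-\eta|p_x|^2-\eps\eta_x^2/\eta$. For a
locally bounded, piecewise continuous function $\chi$, the product
$\chi(\eta)\{\xi,\eta\}$ is a Jacobian and has zero integral. Hence
\begin{equation}\label{jac}
\int\chi(\eta)\Bigl(\eta|p_x|^2+\eps\frac{\eta_x^2}\eta\Bigr)
=\int\chi(\eta)\,u_x\eta_x .
\end{equation}
For $\chi=1$ the right hand side is $-\int u_{xx}\eta\le Cs$. This is the third
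bound in (\ref{apriori}).

\paragraph{The bounds for $\eta$ and $\mu$.}
We use Stampacchia's argument. Let $g$ be smooth on $T^2$, and let $m(k)$ be the
area of the set $\{g>k\}$. Assume that $m(k_0)\le LY/2$ and that
$\int_{g>k}|\nabla g|^2\le Cm(k)$ for $k\ge k_0$. The Sobolev--Poincar\'e
inequality gives
$$
\|(g-k)_+\|_{L^2}\le C\|\nabla(g-k)_+\|_{L^1}\le Cm(k).
$$
So the function $J(k)=\int(g-k)_+$ satisfies $J\le Cm^{3/2}=C(-J')^{3/2}$ for
almost all $k\ge k_0$. It therefore vanishes for $k\ge k_0+C$, that is,
$g\le k_0+C$.

Take in (\ref{jac}) the function $\chi$ equal to $1/\eta$ on an interval and to
zero elsewhere. Let $\mathcal U\subset T^2$ be the set where $\eta$ belongs to
this interval. Then
$$
\int_{\mathcal U}\Bigl(|p_x|^2+\frac{\mu_x^2}\eps\Bigr)
=\int_{\mathcal U}\frac{u_x\eta_x}\eta=\int_{\mathcal U}\frac{u_x\mu_x}\eps .
$$
If $\eta\ge1$ on $\mathcal U$, this gives
$\int_{\mathcal U}|p_x|^2\le\int_{\mathcal U}u_x^2$. Also
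$|\nabla\log\eta|\le C|p_x|$ on $\mathcal U$, by (\ref{euler}) and the bound for
$\xi$. So the argument applies to $g=\log\eta$ with $k_0=\log\max(1,2s/L)$, and
$\eta\le C$.

For an arbitrary interval we get
$\int_{\mathcal U}(2\eps|p_x|^2+\mu_x^2)\le\int_{\mathcal U}u_x^2$, and
$\mu_y=-\xi\mu_x-\eps\xi_x$. So the argument applies to $g=\pm\mu$ with $k_0$
equal to a median of $g$, and $\osc\mu\le C$. Since $\eta$ takes its mean value
$s/L$ somewhere, $|\mu|\le C$.

\subsection*{Appendix C: proof of equation (\ref{det})}

The terms with $u$ and $v$ either cancel or are removed by adding a multiple
of the first component to the third. So we may take
$\Omega=(p,p^2/2,p^3/3)$. A real shift of $p_1$ and $p_2$ acts on the three
vectors by a unipotent matrix. So we may also take $p_2={\rm i}\eta_2$ and
$p_1=r+{\rm i}\eta_1$. Put $d=\eta_1^2-\eta_2^2$. The determinant is then
\begin{align*}
&\eta_1\eta_2\begin{vmatrix}
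1&r&r^2-\eta_1^2/3\\
1&0&-\eta_2^2/3\\
r&(r^2-d)/2&r^3/3-r\eta_1^2
\end{vmatrix}
=-\eta_1\eta_2\begin{vmatrix}
r&r^2-d/3\\
(r^2-d)/2&r^3/3-r\eta_1^2+r\eta_2^2/3
\end{vmatrix}\\[4pt]
&\qquad=\frac{\eta_1\eta_2}6\bigl(r^4+2r^2(\eta_1^2+\eta_2^2)+d^2\bigr)
=\frac{\eta_1\eta_2}6\bigl(r^2+(\eta_1-\eta_2)^2\bigr)
\bigl(r^2+(\eta_1+\eta_2)^2\bigr),
\end{align*}
which is the right hand side of (\ref{det}).

\end{document}
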